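\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\numberwithin{equation}{section}

\renewcommand{\u}{{\bf u}}
\renewcommand{\v}{{\bf v}}
\newcommand{\w}{{\bf w}}
\newcommand{\m}{{\bf m}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Dv}{\operatorname{div}}
\renewcommand{\O}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\title[Navier-Stokes-Vlasov equations]
{A short proof of global existence for the inhomogeneous
Navier-Stokes-Vlasov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The incompressible inhomogeneous Navier-Stokes equations, coupled to a Vlasov
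equation by a drag proportional to the fluid density, are considered in a
bounded three-dimensional domain with a reflecting wall. A short proof is given
of the theorem of Wang and Yu that global weak solutions exist for large data,
vacuum included. The solution is the limit of one time-stepping scheme, in which
each step consists of three linear problems, solved by the Hahn-Banach and
Lax-Milgram theorems. No fixed point theorem, velocity averaging, or smoothing
of the data is needed.
\end{abstract}

\maketitle

\section{Introduction}

A cloud of particles carried by a viscous incompressible fluid of variable
density is described by the Navier-Stokes-Vlasov equations
\begin{gather}
\rho_t+\Dv(\rho\u)=0,\qquad \Dv\u=0,\label{mass}\\
(\rho\u)_t+\Dv(\rho\u\otimes\u)+\nabla P-\Delta\u=-\int_{\R^3}Ff\,d\v,
\label{momentum}\\
f_t+\v\cdot\nabla_xf+\Dv_{\v}(Ff)=0,\qquad F=\rho(\u-\v).\label{vlasov}
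\end{gather}
Here $t>0$, the position $x$ ranges over a bounded Lipschitz domain
$\O\subset\R^3$, and $\v\in\R^3$. The fluid has density $\rho$, velocity $\u$
and pressure $P$, the particles have distribution function $f(t,x,\v)$, and $F$
is the drag. As in \cite{WY}, the physical constants are set equal to one.
Models of this kind are used for sprays and aerosols; see \cite{BDGM,MV,WY} for
background. We prescribe the initial data
\begin{equation}\label{initial}
(\rho,\rho\u,f)|_{t=0}=(\rho_0,\m_0,f_0),
\end{equation}
and the no-slip and specular reflection conditions
\begin{equation}\label{boundary}
\u(t,x)=0,\qquad f(t,x,\v)=f(t,x,\v^*)\qquad\text{for }x\in\partial\O,
\end{equation}
where $\v^*=\v-2(\v\cdot\nu)\nu$ and $\nu=\nu(x)$ is the outer unit normal.

For a fluid of constant density, global weak solutions were constructed by
Hamdache \cite{H} for the Stokes equations. The Navier-Stokes case was treated
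on the torus in \cite{BDGM}, in bounded domains in \cite{Y}, and in moving
domains in \cite{BGM}. For systems with diffusion in $\v$ we refer to \cite{MV}
and to the recent paper \cite{DH}, which uses a one-parameter approximation and
a contraction argument on the torus. Without particles,
\eqref{mass}-\eqref{momentum} is the system studied by Simon \cite{S} and Lions
\cite{L}. Global weak solutions to the full problem
\eqref{mass}-\eqref{boundary} are due to Wang and Yu \cite{WY}. A related model
with variable density appears in \cite{BDM}, and strong solutions are studied in
\cite{CK,LSZ}. The purpose of this paper is to give a simpler proof of the
theorem of \cite{WY}.

In the existence proofs for the coupled systems, much of the work goes into the
approximate solutions. In \cite{WY} one mollifies the advecting velocity,
truncates the drag, removes the vacuum and adjusts the initial momentum. One
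then invokes Schauder's theorem, regularity for the Stokes system, and the
existence theory for the Vlasov equation with reflection. Two limits follow,
which rest on velocity averaging \cite{DLM} and on the compactness theorem of
\cite{L}.

We instead discretize time, starting from the given data, and rely on two
observations. First, an implicit transport step has a nonnegative bounded
solution by the Hahn-Banach theorem (Lemma \ref{transport}). The same few lines
handle a density carried by an $H^1$ field and particles reflected by a wall, so
that no characteristics or kinetic trace theorems are needed. Second, over a
time step $h$ the drag can be represented by the affine change of velocity
$$\v\longmapsto(1-h\rho)\v+h\rho\u,$$
where $\u$ is the \emph{new} fluid velocity. The momentum that this transfers to
the \emph{old} particle distribution is an affine function of $\u$. Hence the
three unknowns can be computed one after another from linear problems, and the
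cancellation behind the energy inequality is retained. Viscosity makes the
problem for $\u$ coercive even in vacuum. In the single limit $h\to0$, weak
convergence of $f$ is enough. Only textbook analysis is used without proof.

Several ingredients are borrowed. The fluid part of the scheme has the form used
by Kacedan and Soga \cite{KS} for a model with mass diffusion, without vacuum or
particles; see \cite{LW,LS} for fully discrete schemes. Splitting a Vlasov
equation into acceleration and free transport goes back to \cite{CKn}. The
inequality behind Lemma \ref{transport} is dispersivity in the sense of Phillips
\cite{P}, and extending a positive functional from the range of $I-hA$ is a
device known for Markov generators $A$ \cite[Chapter 4]{EK}. The compactness
argument for the fluid follows \cite{DL,S,L}, and pairing a weakly convergent
$f$ with a strongly convergent fluid velocity is familiar from the case of
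constant density \cite{BDGM,BGM}.

The paper continues as follows. Section 2 contains the basic estimates, the
notion of weak solution and the theorem. In Section 3 we solve the scheme and
let the time step tend to zero.

\bigskip

\section{A Priori Estimates and the Main Result}

In this section we fix the notation, prove three standard lemmas and state the
result. Put
$$Z=\O\times\R^3,\qquad Q_T=(0,T)\times\O,\qquad
V=\{\u\in H^1_0(\O;\R^3):\Dv\u=0\}.$$
We write $\|\cdot\|_q$ for $L^q$ norms, $a_+=\max(a,0)$ and
$\bar\rho=\|\rho_0\|_\infty$, and we usually omit Lebesgue measure from
integrals. The moments of $f$ are
$$m_pf=\int_{\R^3}|\v|^pf\,d\v,\qquad M_pf=\int_Z|\v|^pf.$$
For an open set $U$, let $C^1_c(\overline U)$ consist of the restrictions to
$\overline U$ of compactly supported $C^1$ functions on the whole space. A
function $\phi\in C^1_c(\overline Z)$ is \emph{specular} if
$\phi(x,\v)=\phi(x,\v^*)$ for almost every $x\in\partial\O$ and all $\v$. A
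\emph{test function} is an element of $C^1_c([0,T]\times\overline\O)$ or of
$C^1_c([0,T]\times\overline Z)$ that vanishes at $t=T$. It need not vanish on
$\partial\O$.

The energy and the dissipation are
$$E=\int_\O\rho|\u|^2+\int_Z(1+|\v|^2)f,\qquad
D=\int_\O|\nabla\u|^2+\int_Z\rho f|\u-\v|^2.$$
For smooth solutions, testing \eqref{momentum} with $2\u$ and \eqref{vlasov}
with $1+|\v|^2$ gives $E'+2D=0$, while the maximum principle bounds $\rho$ and
$f$. Discrete versions of these facts will be proved in Proposition
\ref{scheme}. The coupling is controlled by the usual interpolation of moments
(compare \cite{H}).

\begin{Lemma}\label{moments}
Let $p\in\{2,3\}$, $0\le f\in L^\infty(Z)$, $M_pf<\infty$ and $\u\in V$. Then
$$\int_Zf|\u|^p\le C_\O(1+\|f\|_\infty)(M_pf)^{\frac3{p+3}}\|\nabla\u\|_2^p.$$
\end{Lemma}

\begin{proof}
Splitting at $|\v|=R$ gives $m_0f\le\frac{4\pi}3\|f\|_\infty R^3+R^{-p}m_pf$.
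With $R=(m_pf)^{1/(p+3)}$ we obtain
$\|m_0f\|_{(p+3)/3}\le C(1+\|f\|_\infty)(M_pf)^{3/(p+3)}$. Now use H\"older's
inequality and the embedding $H^1_0(\O)\subset L^{p+3}(\O)$.
\end{proof}

Products will be handled by the following form of the Aubin-Lions argument.

\begin{Lemma}\label{product}
Let $W$ be $H^1_0(\O)$ or $V$. Let $a_n:(0,T)\to L^2(\O)$ be step functions such
that $\sup_t\|a_n(t)\|_2$ and the sum of the $W'$ norms of the jumps of $a_n$
are bounded in $n$. If $a_n\wto a$ in $L^2(Q_T)$ and $b_n\wto b$ in
$L^2(0,T;W)$, then $\int_{Q_T}a_n\cdot b_n\to\int_{Q_T}a\cdot b$.
\end{Lemma}

\begin{proof}
By Rellich's theorem, all the $a_n(t)$ lie in one compact subset of $W'$. Apply
Helly's selection theorem to the functions
$t\mapsto\int_\O a_n(t)\cdot\varphi$, for $\varphi$ in a countable dense subset
of $W$. It follows that every subsequence has a further subsequence that
converges in $W'$ for each $t$, and hence in $L^2(0,T;W')$ by dominated
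convergence. The limit can only be $a$. Thus $a_n\to a$ strongly in
$L^2(0,T;W')$, which gives the claim.
\end{proof}

The third lemma and its proof are due to DiPerna and Lions \cite{DL}.

\begin{Lemma}\label{renormal}
Let $\u\in L^2(0,T;V)$, $\rho,s\in L^\infty(Q_T)$ and $\sigma\in L^\infty(\O)$
satisfy
$$\int_\O\sigma\psi(0)+\int_{Q_T}\big(\rho(\psi_t+\u\cdot\nabla\psi)+s\psi\big)=0$$
for all test functions $\psi$. Then $\rho\in C([0,T];L^q(\O))$ for
$1\le q<\infty$, and
$$\|\rho(t)\|_2^2=\|\sigma\|_2^2+2\int_{Q_t}s\rho\qquad(0\le t\le T).$$
\end{Lemma}

\begin{proof}
Extend all functions by zero outside $\O$, so that $\u$ is divergence free and
belongs to $L^2(0,T;H^1(\R^3))$. Let a subscript $\e$ denote convolution in $x$
with a standard mollifier $\e^{-3}\eta(\cdot/\e)$. Since $\psi$ is unrestricted
on $\partial\O$, we have $\rho_\e\in H^1(0,T;L^2(\R^3))$,
$\rho_\e(0)=\sigma_\e$, and
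$$\partial_t\rho_\e+\u\cdot\nabla\rho_\e=S^\e:=s_\e+
\int_{\R^3}\rho(t,x-\e z)\,\frac{\u(t,x)-\u(t,x-\e z)}{\e}\cdot\nabla\eta(z)\,dz$$
in $(0,T)\times\R^3$. The first two factors under the integral converge in
$L^2_{t,x}$ to $\rho$ and $(z\cdot\nabla)\u$, uniformly for bounded $z$. Because
$\int z_j\partial_i\eta\,dz=-\delta_{ij}$, we get $S^\e\to s-\rho\Dv\u=s$ in
$L^1_{t,x}$. Multiplying the equation for $\rho_\e-\rho_\delta$ by
$2(\rho_\e-\rho_\delta)$ gives
$$\sup_t\|\rho_\e-\rho_\delta\|_2^2\le\|\sigma_\e-\sigma_\delta\|_2^2
+4\|\rho\|_\infty\|S^\e-S^\delta\|_{L^1_{t,x}}.$$
So $\rho_\e\to\rho$ in $C([0,T];L^2)$, and continuity in $L^q$ follows since
$\rho$ is bounded. Finally, let $\e\to0$ in
$\|\rho_\e(t)\|_2^2=\|\sigma_\e\|_2^2+2\int_0^t\int_{\R^3}S^\e\rho_\e$.
\end{proof}

Our hypotheses on the data are
\begin{equation}\label{data}
\begin{gathered}
0\le\rho_0\in L^\infty(\O),\qquad \m_0=0\text{ a.e.\ on }\{\rho_0=0\},\qquad
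|\m_0|^2/\rho_0\in L^1(\O),\\
0\le f_0\in L^\infty(Z),\qquad M_3f_0<\infty,
\end{gathered}
\end{equation}
where quotients by $\rho_0$ are taken to be zero on $\{\rho_0=0\}$. They imply
that $\m_0\in L^2(\O)$ and
$$E_0:=\int_\O\frac{|\m_0|^2}{\rho_0}+\int_Z(1+|\v|^2)f_0<\infty.$$

\begin{Definition}\label{weak}
A triple $(\rho,\u,f)$ is a global weak solution of
\eqref{mass}-\eqref{boundary} if the following hold for every $T>0$, with
$F=\rho(\u-\v)$.
\begin{itemize}
\item $0\le\rho\in L^\infty(Q_T)\cap C([0,T];L^q(\O))$ for $1\le q<\infty$.
\item $\u\in L^2(0,T;V)$ and $\rho|\u|^2\in L^\infty(0,T;L^1(\O))$.
\item $0\le f\in L^\infty((0,T)\times Z)\cap L^\infty(0,T;L^1(Z))$ and
$M_3f\in L^\infty(0,T)$.
\item For every test function $\psi(t,x)$,
\begin{equation}\label{w1}
\int_\O\rho_0\psi(0)+\int_{Q_T}\rho(\psi_t+\u\cdot\nabla\psi)=0.
\end{equation}
\item For every vector test function $\varphi(t,x)$ with $\Dv\varphi=0$ in $\O$
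and $\varphi=0$ on $\partial\O$,
\begin{equation}\label{w2}
\begin{split}
\int_\O\m_0\cdot\varphi(0)
+\int_{Q_T}\Big(\rho\u\cdot\big(\varphi_t+(\u\cdot\nabla)\varphi\big)
&-\nabla\u:\nabla\varphi\Big)\\
&=\int_0^T\!\!\int_ZfF\cdot\varphi.
\end{split}
\end{equation}
\item For every test function $\phi(t,x,\v)$ that is specular for each $t$,
\begin{equation}\label{w3}
\int_Zf_0\phi(0)+\int_0^T\!\!\int_Z
f\big(\phi_t+\v\cdot\nabla_x\phi+F\cdot\nabla_\v\phi\big)=0.
\end{equation}
\item For almost every $t\in(0,T)$,
\begin{equation}\label{energy}
E(t)+2\int_0^tD\le E_0.
\end{equation}
\end{itemize}
\end{Definition}

We can now state the theorem of Wang and Yu \cite[Theorem 2.1]{WY}.

\begin{Theorem}\label{main}
For all data satisfying \eqref{data}, the problem
\eqref{mass}-\eqref{boundary} has a global weak solution.
\end{Theorem}

\begin{Remark}
In \cite{WY} it is assumed that $m_3f_0$ is bounded, which implies
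$M_3f_0<\infty$. Definition \ref{weak} is \cite[Definition 2.1]{WY}, with the
continuity equation and the boundary and terminal conditions on test functions
made explicit. Inequality \eqref{energy} is the one derived in Sections 2 and 3
of that paper. The display in its definition omits the factor $\rho$ in $D$ and
has $T$ for the upper limit $t$. These are misprints. For instance, if
$\rho_0=0$ then $E$ is conserved, so the inequality without the factor $\rho$
would force $f_0=0$.
\end{Remark}

\begin{Remark}
The proof uses $M_3f_0$ only to bound $M_3f$. If merely $M_2f_0<\infty$, all the
other conclusions remain true. The regularity of $\partial\O$ is used only
through the divergence theorem. The reflection law can also be obtained in the
sense of traces; see Remark \ref{trace}.
\end{Remark}

\bigskip

\section{Existence of Global Weak Solutions}

The proof of Theorem \ref{main} has two parts. We first solve a discrete problem
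with time step $h$, and then let $h\to0$. Constants $C_T$ depend on $T$, $\O$
and the data, but not on $h$.

\subsection{Construction of approximate solutions}

Both transport equations will be solved by the following lemma.

\begin{Lemma}\label{transport}
Let $U\subset\R^d$ be open, let $b$ be a vector field integrable on bounded
subsets of $U$, and let $\mathcal T$ be a linear subspace of
$C^1_c(\overline U)$ such that
\begin{equation}\label{noflux}
\int_Ub\cdot\nabla(\phi_+)=0\qquad\text{for all }\phi\in\mathcal T.
\end{equation}
Let $h>0$, and let $g$ be measurable with $0\le g\le K$ for a constant $K$. Then
there is a measurable $\tilde g$ with $0\le\tilde g\le K$ and
$$\int_U\tilde g\,(\phi-h\,b\cdot\nabla\phi)=\int_Ug\phi
\qquad\text{for all }\phi\in\mathcal T.$$
\end{Lemma}

\begin{proof}
Put $L\phi=\phi-h\,b\cdot\nabla\phi\in L^1(U)$. Since
$\nabla(\phi_+)=1_{\{\phi>0\}}\nabla\phi$ almost everywhere, \eqref{noflux}
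gives
\begin{equation}\label{key}
\int_Ug\phi\le K\int_U\phi_+=K\int_{\{\phi>0\}}L\phi\le K\int_U(L\phi)_+.
\end{equation}
Applied to $\pm\phi$, this shows that $L\phi\mapsto\int_Ug\phi$ is a
well-defined linear functional on $L\mathcal T$. It is dominated by the
sublinear functional $\chi\mapsto K\int_U\chi_+$. By the Hahn-Banach theorem it
extends to $L^1(U)$ with the same domination. The extension is bounded, so it is
represented by some $\tilde g\in L^\infty(U)$. Taking $\chi=\pm1_A$ for sets $A$
of finite measure gives $0\le\tilde g\le K$.
\end{proof}

Condition \eqref{noflux} holds in the two cases that we need.
\begin{itemize}
\item[(I)] $U=\O$, $b\in V$ and $\mathcal T=C^1_c(\overline\O)$. Indeed, the
extension of $b$ by zero is divergence free in $\R^3$.
\item[(II)] $U=Z$, $b\cdot\nabla=\v\cdot\nabla_x$, and $\mathcal T$ is the space
of specular functions. Indeed, the integral in \eqref{noflux} equals
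$\int_{\partial\O}\int_{\R^3}(\v\cdot\nu)\phi_+\,d\v\,dS$, and this integrand is
odd under the isometry $\v\mapsto\v^*$.
\end{itemize}

Fix $h\in(0,1]$ with $h\bar\rho\le\frac12$, and start from
$(\rho^0,\u^0,f^0)=(\rho_0,\m_0/\rho_0,f_0)$. With the notation
$$\w^1=0,\qquad\w^k=\u^{k-1}\quad(k\ge2),\qquad F^k=\rho^k(\u^k-\v),$$
we seek $\rho^k$, $\u^k$ and $f^k$ for $k\ge1$, in this order, such that
\begin{align}
\int_\O\rho^k(\psi-h\,\w^k\cdot\nabla\psi)&=\int_\O\rho^{k-1}\psi,\label{s1}\\
\int_\O\rho^k\u^k\cdot\big(\varphi-h(\w^k\cdot\nabla)\varphi\big)
&=\int_\O\rho^{k-1}\u^{k-1}\cdot\varphi-h\int_\O\nabla\u^k:\nabla\varphi
\label{s2}\\
&\qquad-h\int_Zf^{k-1}F^k\cdot\varphi,\notag\\
\int_Zf^k(\phi-h\,\v\cdot\nabla_x\phi)&=\int_Zf^{k-1}\,\phi(x,\v+hF^k),\label{s3}
\end{align}
for all $\psi\in C^1_c(\overline\O)$, all $\varphi\in V$ and all specular
$\phi$. Let $E^k$ be the energy of $(\rho^k,\u^k,f^k)$, so that $E^0=E_0$, and
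let
$$D^k=\int_\O|\nabla\u^k|^2+\int_Z\rho^kf^{k-1}|\u^k-\v|^2.$$

\begin{Proposition}\label{scheme}
The scheme \eqref{s1}-\eqref{s3} has a solution such that, for all $k\ge1$, we
have $\u^k\in V$ and
\begin{gather}
0\le\rho^k\le\bar\rho,\qquad\|\rho^k\|_2\le\|\rho_0\|_2,\qquad
0\le f^k\le e^{6\bar\rho kh}\|f_0\|_\infty,\label{b1}\\
E^k+(2-h\bar\rho)\,h\sum_{j=1}^kD^j\le E_0,\label{b2}\\
M_3f^k\le C_T\qquad\text{if }kh\le T.\label{b3}
\end{gather}
\end{Proposition}

\begin{proof}
We construct the solution and prove \eqref{b1} and \eqref{b2} by induction on
$k$.

\smallskip
\emph{Step 1: the density.} Case (I) of Lemma \ref{transport} gives a solution
of \eqref{s1} with $0\le\rho^k\le\bar\rho$. Lemma \ref{renormal} applies to the
time-independent pair $(\rho^k,\w^k)$, with $\sigma=\rho^k$ and
$s=(\rho^{k-1}-\rho^k)/h$. It yields $\int_\O(\rho^{k-1}-\rho^k)\rho^k=0$, and
hence $\|\rho^k\|_2\le\|\rho^{k-1}\|_2$.

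\smallskip
\emph{Step 2: the velocity.} Equation \eqref{s2} reads
$B(\u^k,\varphi)=\ell(\varphi)$, where
\begin{align*}
B(\u,\varphi)&=\int_\O\rho^k\u\cdot\big(\varphi-h(\w^k\cdot\nabla)\varphi\big)
+h\int_\O\nabla\u:\nabla\varphi+h\int_Z\rho^kf^{k-1}\u\cdot\varphi,\\
\ell(\varphi)&=\int_\O\rho^{k-1}\u^{k-1}\cdot\varphi
+h\int_Z\rho^kf^{k-1}\v\cdot\varphi.
\end{align*}
Since $E^{k-1}<\infty$, both are bounded on $V$, by the Cauchy-Schwarz
inequality, the embedding $V\subset L^4$ and Lemma \ref{moments} with $p=2$.
Taking $\psi=\frac12|\u|^2$ in \eqref{s1} gives
\begin{equation}\label{coercive}
\int_\O\rho^k\u\cdot\big(\u-h(\w^k\cdot\nabla)\u\big)
=\frac12\int_\O(\rho^k+\rho^{k-1})|\u|^2,
\end{equation}
first for $\u\in C_c^\infty(\O;\R^3)$ and then, by continuity, for
$\u\in H^1_0$. Thus $B(\u,\u)\ge h\|\nabla\u\|_2^2$, and the Lax-Milgram theorem
provides $\u^k\in V$.

\smallskip
\emph{Step 3: the particles.} For fixed $x$, the map
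$\v\mapsto\v+hF^k=(1-h\rho^k)\v+h\rho^k\u^k$ is affine and invertible. So the
right side of \eqref{s3} equals $\int_Zg\phi$, with
$$g(x,\v)=\frac1{(1-h\rho^k)^3}\,
f^{k-1}\Big(x,\frac{\v-h\rho^k\u^k}{1-h\rho^k}\Big),\qquad
0\le g\le e^{6\bar\rho h}\|f^{k-1}\|_\infty.$$
Case (II) of Lemma \ref{transport} gives a solution $f^k$ of \eqref{s3} with the
same bounds as $g$. Functions of $|\v|$ alone are specular. Letting such
functions, nonnegative and compactly supported, increase to $|\v|^p$ in
\eqref{s3}, we find
\begin{equation}\label{exact}
M_pf^k=\int_Zf^{k-1}|\v+hF^k|^p,\qquad p=0,2,3.
\end{equation}

\smallskip
\emph{Step 4: the energy.} Take $\varphi=2\u^k$ in \eqref{s2}. By
\eqref{coercive} and $2\u^{k-1}\cdot\u^k\le|\u^{k-1}|^2+|\u^k|^2$,
$$\int_\O\rho^k|\u^k|^2+2h\|\nabla\u^k\|_2^2
\le\int_\O\rho^{k-1}|\u^{k-1}|^2-2h\int_Zf^{k-1}F^k\cdot\u^k.$$
By \eqref{exact}, $M_0f^k=M_0f^{k-1}$ and
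$$M_2f^k=M_2f^{k-1}+2h\int_Zf^{k-1}F^k\cdot\v+h^2\int_Zf^{k-1}|F^k|^2.$$
All the terms are finite by Lemma \ref{moments}. Add the three relations, noting
that $F^k\cdot(\u^k-\v)=\rho^k|\u^k-\v|^2$ and
$|F^k|^2\le\bar\rho\rho^k|\u^k-\v|^2$. The result is
$E^k+(2-h\bar\rho)hD^k\le E^{k-1}$, which closes the induction.

\smallskip
\emph{Step 5: the third moment.} Let $y_k=(M_3f^k)^{1/6}$ and $kh\le T$. By
\eqref{exact}, Minkowski's inequality in $L^3(f^{k-1}dx\,d\v)$, and Lemma
\ref{moments} with $p=3$,
$$y_k^2\le y_{k-1}^2+h\bar\rho\Big(\int_Zf^{k-1}|\u^k|^3\Big)^{1/3}
\le y_{k-1}^2+C_Th\,y_{k-1}\|\nabla\u^k\|_2.$$
Hence $y_k\le y_{k-1}+C_Th\|\nabla\u^k\|_2$. Summing and using \eqref{b2}, we
get $y_k\le y_0+C_T(TE_0)^{1/2}$, which is \eqref{b3}.
\end{proof}

\subsection{Passing to the limit as $h\to0$}

For $(k-1)h<t\le kh$ and $k\ge1$, set
$$(\rho_h,\u_h,\w_h,F_h,f_h,\hat f_h)(t)=(\rho^k,\u^k,\w^k,F^k,f^k,f^{k-1}).$$
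By Proposition \ref{scheme} and a diagonal argument, there is a sequence $h\to0$
along which, for every $T$,
\begin{equation}\label{limits}
\begin{gathered}
\rho_h\overset{*}{\wto}\rho\ \text{ in }L^\infty(Q_T),\qquad
\u_h,\w_h\wto\u\ \text{ in }L^2(0,T;V),\\
f_h,\hat f_h\overset{*}{\wto}f\ \text{ in }L^\infty((0,T)\times Z),
\end{gathered}
\end{equation}
with $\rho,f\ge0$. The limits in each pair agree because $\w_h(t)=\u_h(t-h)$ and
$\hat f_h(t)=f_h(t-h)$ for $t>h$.

Let $\psi,\varphi,\phi$ be test functions as in Definition \ref{weak}, extended
by zero for $t>T$. Put $\psi^h(t)=\psi((k-1)h)$ for $(k-1)h<t\le kh$, and define
$\varphi^h$ and $\phi^h$ likewise. These functions vanish for $t>T+1$. They
converge uniformly to $\psi,\varphi,\phi$, together with their first derivatives
in $x$ and $\v$. Insert them into \eqref{s1}-\eqref{s3} and sum over $k$, using
$$\sum_{k\ge1}(\rho^{k-1}-\rho^k)\,\psi((k-1)h)
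=\rho_0\psi(0)+\int_0^\infty\rho_h\psi_t\,dt$$
and the corresponding identities for $\rho^k\u^k$ and $f^k$. We obtain
\begin{equation}\label{h1}
\int_\O\rho_0\psi(0)+\int_0^\infty\!\!\int_\O
\rho_h(\psi_t+\w_h\cdot\nabla\psi^h)=0,
\end{equation}
\begin{equation}\label{h2}
\begin{split}
\int_\O\m_0\cdot\varphi(0)+\int_0^\infty\!\!\int_\O
\Big(\rho_h\u_h\cdot\big(\varphi_t+(\w_h\cdot\nabla)\varphi^h\big)
&-\nabla\u_h:\nabla\varphi^h\Big)\\
&=\int_0^\infty\!\!\int_Z\hat f_hF_h\cdot\varphi^h,
\end{split}
\end{equation}
\begin{equation}\label{h3}
\begin{split}
\int_Zf_0\phi(0)&+\int_0^\infty\!\!\int_Zf_h(\phi_t+\v\cdot\nabla_x\phi^h)\\
&+\int_0^\infty\!\!\int_Z\hat f_h\,
\frac{\phi^h(t,x,\v+hF_h)-\phi^h(t,x,\v)}h=0.
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
We show that $(\rho,\u,f)$ satisfies Definition \ref{weak}. Throughout, $T$ is
arbitrary.

\smallskip
\emph{Step 1: strong convergence of the density.} By \eqref{s1},
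$\|\rho^k-\rho^{k-1}\|_{H^{-1}}\le h\bar\rho\|\w^k\|_2$. So Lemma \ref{product}
applies, with $W=H^1_0(\O)$, to $\rho_h$ and $\zeta\cdot\w_h$ for any
$\zeta\in C_c^\infty(Q_T;\R^3)$. As $\rho_h\w_h$ is bounded in $L^2(Q_T)$, it
converges weakly there to $\rho\u$, and \eqref{h1} gives \eqref{w1}. By Lemma
\ref{renormal}, $\rho\in C([0,T];L^q(\O))$ for $q<\infty$, and
$$\|\rho(t)\|_2=\|\rho_0\|_2\ge\|\rho_h(t)\|_2.$$
Together with weak convergence, this forces $\rho_h\to\rho$ in $L^2(Q_T)$. After
passing to a subsequence, $\rho_h\to\rho$ almost everywhere.

\smallskip
\emph{Step 2: strong convergence of the momentum.} By Step 1 and
\eqref{limits}, $\rho_h\u_h\wto\rho\u$ and
$\sqrt{\rho_h}\,\u_h\wto\sqrt\rho\,\u$ in $L^2(Q_T)$. For $(k-1)h\le T$, the
Cauchy-Schwarz inequality and Lemma \ref{moments} give
$|\int_Zf^{k-1}F^k\cdot\varphi|\le C_T(D^k)^{1/2}\|\nabla\varphi\|_2$ for
$\varphi\in V$. Therefore, by \eqref{s2},
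$$\|\rho^k\u^k-\rho^{k-1}\u^{k-1}\|_{V'}
\le C_Th\big(\|\nabla\u^k\|_2\|\nabla\w^k\|_2+(D^k)^{1/2}\big).$$
By \eqref{b2}, the sum over these $k$ is at most $C_T$, and
$\|\rho^k\u^k\|_2^2\le\bar\rho E_0$. Lemma \ref{product} with $W=V$, applied to
$\rho_h\u_h$ and $\u_h$, yields
$\int_{Q_T}\rho_h|\u_h|^2\to\int_{Q_T}\rho|\u|^2$. Consequently
\begin{equation}\label{strong}
\sqrt{\rho_h}\,\u_h\to\sqrt\rho\,\u,\qquad\rho_h\u_h\to\rho\u
\qquad\text{in }L^2(Q_T).
\end{equation}
It follows that, for every $R>0$,
\begin{equation}\label{local}
F_h\to F,\qquad\rho_h|\u_h-\v|^2\to\rho|\u-\v|^2
\qquad\text{in }L^1(Q_T\times\{|\v|<R\}).
\end{equation}

\smallskip
\emph{Step 3: the energy inequality.} Let $E_h$ and $D_h$ be the step functions
with values $E^k$ and $D^k$. By \eqref{b2},
$E_h(t)+(2-h\bar\rho)\int_0^tD_h\le E_0$ for all $t>0$. Restrict the integrals
in $\v$ to $|\v|<R$, average in $t$ over an interval, and let $h\to0$. The
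viscous term is weakly lower semicontinuous, and all other terms converge by
\eqref{limits}, \eqref{strong} and \eqref{local}. Letting $R\to\infty$ and then
shrinking the interval to a Lebesgue point, we obtain \eqref{energy}. In the
same way \eqref{b3} gives $M_3f\in L^\infty(0,T)$. All the bounds in Definition
\ref{weak} are now proved.

\smallskip
\emph{Step 4: the drag terms.} By \eqref{b2},
$\int_0^T\!\int_Z\hat f_h(1+|\v|^2+|F_h|^2)\le C_T$. Hence
$$\int_{Q_T}\int_{|\v|\ge R}\hat f_h|F_h|
\le\frac1R\int_0^T\!\!\int_Z\hat f_h|\v||F_h|\le\frac{C_T}R,$$
and \eqref{energy} gives the same bound for $fF$. Combined with \eqref{limits}
and \eqref{local}, this shows that
\begin{equation}\label{drag}
\hat f_hF_h\wto fF\qquad\text{in }L^1((0,T)\times Z).
\end{equation}
Now \eqref{limits}, \eqref{strong} and \eqref{drag} turn \eqref{h2} into
\eqref{w2}.

Finally, $\nabla_\v\phi$ is bounded and uniformly continuous. So for each
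$\kappa>0$ there is $C_\kappa$ such that, for all $t,x,\v$ and $z\in\R^3$,
$$|\phi(t,x,\v+z)-\phi(t,x,\v)-z\cdot\nabla_\v\phi(t,x,\v)|
\le\kappa|z|+C_\kappa|z|^2.$$
The last integral in \eqref{h3} therefore differs from
$\int_0^\infty\!\int_Z\hat f_hF_h\cdot\nabla_\v\phi^h$ by at most
$C_T(\kappa+C_\kappa h)$. Letting $h\to0$ and then $\kappa\to0$, we deduce
\eqref{w3} from \eqref{limits} and \eqref{drag}. This proves Theorem \ref{main}.
\end{proof}

\begin{Remark}\label{trace}
Although the theorem does not require it, the construction can also produce a
specular trace. Give $\Sigma=\{(x,\v)\in\partial\O\times\R^3:\v\cdot\nu>0\}$ the
measure $d\lambda=(\v\cdot\nu)\,d\v\,dS$, and write $\phi^*(x,\v)=\phi(x,\v^*)$.
For \emph{every} $\phi\in C^1_c(\overline Z)$,
$$\int_Z\v\cdot\nabla_x(\phi_+)=\int_\Sigma(\phi_+-\phi^*_+)\,d\lambda
\le\int_\Sigma(\phi-\phi^*)_+\,d\lambda.$$
Set $L\phi=h(\phi-\phi^*)$ on $\Sigma$. In place of \eqref{key} we then have
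$\int_Zg\phi\le K\int_{Z\cup\Sigma}(L\phi)_+$. The Hahn-Banach theorem in
$L^1(Z\cup\Sigma)$ gives $f^k$ on $Z$ and $\gamma^k$ on $\Sigma$, both with
values in $[0,K]$, such that \eqref{s3} holds for every $\phi$ once
$h\int_\Sigma\gamma^k(\phi-\phi^*)\,d\lambda$ is added to its left side. This
term vanishes for specular $\phi$, so the proof above is unaffected. Let
$\gamma$ be a weak-$*$ limit of the step functions $\gamma_h$, extended by
$\gamma(t,x,\v^*)=\gamma(t,x,\v)$. Step 4 of the last proof shows that, for
every test function $\phi$, the left side of \eqref{w3} equals
$$\int_0^T\!\!\int_{\partial\O}\int_{\R^3}(\v\cdot\nu)\,\gamma\phi\,d\v\,dS\,dt.$$
This is Green's formula for $f$ with the specular trace $\gamma$.
\end{Remark}

\bigskip

\end{document}
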